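\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\Bell}{\boldsymbol{\ell}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oprod}{\mathop{\overrightarrow{\prod}}\limits}
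\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{0}{#3}{#4}\,\middle|\,#5\right)}
\newcommand{\rac}[3]{R\left(\genfrac{}{}{0pt}{0}{#1}{#2}\,\middle|\,#3\right)}

\title{\bf A short proof of the change of basis formula\\
for tridiagonal pairs of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
Cramp\'e, Gaboriaud and Tsujimoto expressed the transition matrix between two
eigenbases of a tridiagonal pair of type II as an ordered product of Racah-type
polynomials whose arguments are shift operators. We give a short and elementary
proof of their theorem. The components of the eigenvectors are sums over lattice
paths. One classical fact evaluates all these sums: the entries of the inversion
table of a random permutation are independent. The inverse transition matrix and
the biorthogonality relation follow from the same argument.
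\end{abstract}
\hrule

\medskip
\noindent\textbf{MSC2020 database:} 47B36; 33C50; 33C80; 05A05

\section{Introduction}
\label{sec:intro}

\paragraph{Leonard pairs.}
Take a bidiagonal matrix with distinct diagonal entries. Solving its eigenvalue
equation one row at a time shows the following:
\begin{center}
\textit{Every component of an eigenvector is a product, with one factor for each
row crossed.}
\end{center}
The two matrices of a Leonard pair are simultaneously bidiagonal in a suitable
basis, the split basis \cite{Terwilliger2001}. The overlap between their
eigenvectors is therefore a single sum of such products. This sum is the
terminating series that defines the $q$-Racah polynomials and their relatives in
Leonard's theorem \cite{Leonard}.

\paragraph{Tridiagonal pairs.}
For a tridiagonal pair \cite{ITT}, the two matrices are only block bidiagonal. In
the type II family studied by Cramp\'e, Gaboriaud and Tsujimoto \cite{CGT}, the
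split basis is labeled by the points of an $N$-dimensional box. A component of an
eigenvector is then a sum of products, one for each lattice path joining two
points of the box, and it is not clear that this sum should factor. It does, and
this leads to the main result of that paper \cite[Theorem~5.1]{CGT}: the change
of basis coefficients are ordered products of $N$ operator-valued ${}_4F_3$
series.

\paragraph{The goal.}
The only proof of this theorem that we know of is the original one, which proceeds
by verification. Closed forms for the eigenvectors are stated first. The
eigenvalue equation becomes an identity for a sum of $N$ quotients of these closed
forms, and this identity is checked by induction on $N$. The inverse matrix
requires a second identity, which is matched with the first after a change of
parameters. The second operator is then reached through an involution and another
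change of parameters.
\begin{center}
\underline{Our aim is to replace all these steps by one counting argument.}
\end{center}

\paragraph{Paths and permutations.}
A lattice path is a word in the letters $1,\dots,N$. Each letter carries a weight
in which a smaller letter on its left counts for $2$ and an equal letter on its
left counts for $1$. Now break the ties between equal letters at random. An equal
letter then counts for $2$ or for $0$, and the word becomes a permutation. For a
random permutation, the weights of the different entries are independent, so the
mean of their product is the product of their means. This is the reason why the
path sums factor (Lemma~\ref{lem:words}).

That lemma yields both eigenbases and both dual bases. The closed forms come out
of the argument and need not be known beforehand. We use no induction on $N$, no
identity between rational functions and no involution.

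\paragraph{Earlier work.}
The results of Sections~\ref{sec:diag} and~\ref{sec:cob} are due to \cite{CGT}.
So are the plan of passing through the split basis and the idea of packing the
resulting sum with shift operators. Our contribution is the evaluation of the path
sums in Section~\ref{sec:paths}. The raising and lowering maps were introduced in
\cite{ITT}, and expanding eigenvectors in their powers is standard, see
\cite[Propositions~8.2 and~8.4]{Terwilliger2025}. Inversion tables are classical
\cite[Section~5.1.1]{Knuth}. Refining a word into a permutation is also classical,
and is a usual way to count words by inversions \cite[Section~1.7]{Stanley}.
Everything we need from these sources is proved below.

Transition matrices have also been computed for tridiagonal pairs of shape
$(1,2,1)$ \cite{Vidar}, for certain modules of the $q$-Onsager algebra \cite{BVZ},
and recently for pairs of type I on a product of two evaluation modules \cite{BC}.

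\paragraph{Structure of the paper.}
Section~\ref{sec:td} describes the operators. The path sums are evaluated in
Section~\ref{sec:paths}, and the eigenbases are read off in
Section~\ref{sec:diag}. Section~\ref{sec:cob} contains the main theorem, followed
by its inverse and the biorthogonality relation. Two questions are raised in
Section~\ref{sec:outlooks}. Appendix~\ref{sec:notations} lists our conventions.

\section{Tridiagonal pairs of type II}
\label{sec:td}

\begin{defi}[\cite{ITT,CGT}]
Two diagonalizable operators $A,A^\star$ on a nonzero finite-dimensional complex
vector space form a \emph{tridiagonal pair} if each is block tridiagonal with
respect to some ordering of the eigenspaces of the other, and if they share no
nonzero proper invariant subspace. The pair has \emph{type II} if, in these
orderings, both sequences of eigenvalues are polynomials of degree at most two in
the index.
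\end{defi}

\subsection{Split basis}
Fix a tuple $\Bell=(\ell_1,\dots,\ell_N)$ of nonnegative integers and put
$d=|\Bell|$. Let $\cV$ be the complex vector space with basis $V^\bn$,
$\bz\le\bn\le\Bell$. We give $V^\bn$ the \emph{degree} $|\bn|$. The bilinear form
for which this basis is orthonormal is written $\langle\cdot,\cdot\rangle$, and
$M^t$ is the transpose of an operator $M$.

The parameters are complex numbers $\theta_0,\theta_0^\star,h,h^\star,\omega,
\omega^\star,a_1,\dots,a_N$. Set
\begin{align}
 \theta_s&=\theta_0+hs(s+\omega)\,, &
 \theta^\star_s&=\theta^\star_0+h^\star s(s+\omega^\star)\,,\\
 b_p&=|\Bell|_p^N+a_p+\omega+1\,, &
 b_p^\star&=|\Bell|_{p+1}^N-a_p+\omega^\star\,.
\end{align}
The raising map $\cR$ and the lowering map $\cL$ have the entries
\begin{subequations}\label{eq:RL}
\begin{align}
 \langle V^{\bn+\be_p},\cR V^{\bn}\rangle
 &=(n_p+1)\,\big(|\bn|_1^{p-1}+|\bn|_1^p+b_p\big)\,,\label{eq:R}\\
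 \langle V^{\bn},\cL V^{\bn+\be_p}\rangle
 &=(\ell_p-n_p)\,\big(|\bn|_1^{p-1}+|\bn|_1^p+b^\star_p\big)\,,\label{eq:L}
\end{align}
\end{subequations}
for $n_p<\ell_p$, and all their other entries are zero. The operators of
\cite[Section~3.1]{CGT} are
\begin{align}\label{eq:A}
 A\,V^\bn=\theta_{|\bn|}V^\bn+h\,\cR V^\bn\,,\qquad
 A^\star V^\bn=\theta^\star_{|\bn|}V^\bn-h^\star\cL V^\bn\,.
\end{align}

\subsection{Parameter constraints}
Our only hypothesis is
\begin{align}\label{eq:cond}
 h,h^\star\neq0\,,\qquad \omega,\omega^\star\notin\{-1,-2,\dots,-2d+1\}\,.
\end{align}
Since
\begin{align}\label{eq:diff}
 \theta_s-\theta_r=h(s-r)(s+r+\omega)\,,
\end{align}
it makes $\theta_0,\dots,\theta_d$ distinct, and likewise
$\theta^\star_0,\dots,\theta^\star_d$. Under further conditions on the $a_p$, the
operators \eqref{eq:A} form a tridiagonal pair of type II. This result of Ito is
recalled in \cite[Section~3.3]{CGT}. We use neither the result nor these
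conditions.

\section{Paths in the split basis}
\label{sec:paths}

\subsection{The mean weight of a word}
Write a permutation of $1,\dots,k$ as a list. The \emph{rank} of an entry is the
number of smaller entries on its left. Let $r_j$ be the rank of the entry $j$.
The permutation can be built by inserting $1,2,\dots,k$ in turn. There are $j$
slots available for $j$, and $r_j\in\{0,\dots,j-1\}$ records which one is used.
For a uniformly random permutation, the $r_j$ are therefore independent and
uniform, and $2r_j$ has mean $j-1$. Hence, for all constants $y_1,\dots,y_k$,
\begin{align}\label{eq:ranks}
 \E\prod_{j=1}^k(y_j+2r_j)=\prod_{j=1}^k(y_j+j-1)\,.
\end{align}
Inverting a permutation exchanges values with positions and preserves ranks. Thus
\eqref{eq:ranks} also holds when $r_j$ is the rank of the $j$th entry from the
left. We call these two readings \emph{by values} and \emph{by positions}.

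\begin{lemm}\label{lem:words}
Let $c_1,\dots,c_N\in\mathbb{C}$. In a word in the letters $1,\dots,N$, give an
occurrence of $p$ the weight $c_p+2u+v$, where $u$ counts the smaller letters on
its left and $v$ counts the equal letters on its left. Let the weight of the word
be the product of these weights. Then the mean weight of the words having $m_p$
occurrences of each letter $p$ is
\begin{align}\label{eq:mean}
 \prod_{p=1}^N\big(c_p+|\bmm|_1^{p-1}\big)_{m_p}\,.
\end{align}
\end{lemm}

\begin{proof}
Put $k=|\bmm|$. Cut $1,\dots,k$ into consecutive blocks of sizes
$m_1,\dots,m_N$, and let $p(j)$ be the number of the block containing $j$. Take a
uniformly random permutation of $1,\dots,k$. Replacing each entry $j$ by $p(j)$
gives a word $w$ of the required kind. The permutation amounts to the word $w$
together with an ordering of each block, so $w$ and these $N$ orderings are
independent and uniform. We compute in two ways the mean of
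\begin{align*}
 Y=\prod_{j=1}^k\big(c_{p(j)}+2\operatorname{rank}(j)\big)\,.
\end{align*}
By \eqref{eq:ranks} read by values, $\E\,Y=\prod_j(c_{p(j)}+j-1)$, which is
\eqref{eq:mean}.

Now fix $w$. The entry at an occurrence of $p$ has rank $u+r$, where $u$ is as in
the statement and $r$ is its rank within its own block. It is the $(v+1)$th entry
of that block from the left. Applying \eqref{eq:ranks} by positions to each block
therefore replaces every factor $c_p+2u+2r$ by $c_p+2u+v$. So the mean of $Y$ for
fixed $w$ is the weight of $w$, and $\E\,Y$ is the mean weight.
\end{proof}

\begin{exam}
For $\bmm=(1,2)$, the words $122$, $212$, $221$ have the weights
$c_1(c_2+2)(c_2+3)$, $c_2c_1(c_2+3)$, $c_2(c_2+1)c_1$. Their mean is
$c_1(c_2+1)(c_2+2)$.
\end{exam}

\subsection{Powers of the raising and lowering maps}
\begin{prop}\label{pro:powers}
For $\bz\le\bn\le\bx\le\Bell$ and $k=|\bx|-|\bn|$,
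\begin{subequations}\label{eq:PP}
\begin{align}
 P_{\bx,\bn}:=\frac{\langle V^\bx,\cR^kV^\bn\rangle}{k!}
 &=\prod_{p=1}^N\binom{x_p}{n_p}
 \big(|\bx|_1^{p-1}+|\bn|_1^p+b_p\big)_{x_p-n_p}\,,\label{eq:P}\\
 P^\star_{\bx,\bn}:=\frac{\langle V^\bn,\cL^kV^\bx\rangle}{k!}
 &=\prod_{p=1}^N\binom{\ell_p-n_p}{x_p-n_p}
 \big(|\bx|_1^{p-1}+|\bn|_1^p+b^\star_p\big)_{x_p-n_p}\,.\label{eq:Ps}
\end{align}
\end{subequations}
All other entries of the powers of $\cR$ and $\cL$ vanish.
\end{prop}

\begin{proof}
Both entries are sums over the paths from $\bn$ to $\bx$ made of $k$ steps among
$\be_1,\dots,\be_N$. This gives the last assertion. Put $\bmm=\bx-\bn$ and
identify the paths with the $k!/\prod_p m_p!$ words of Lemma~\ref{lem:words}.

Along any path, the first factors in \eqref{eq:R} multiply to
$\prod_p x_p!/n_p!$. A step $\be_p$ preceded by $u$ steps of smaller index and $v$
steps of the same index has second factor $c_p+2u+v$, where
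$c_p=|\bn|_1^{p-1}+|\bn|_1^p+b_p$. The lemma gives
\begin{align*}
 P_{\bx,\bn}=\prod_{p=1}^N\frac{x_p!}{n_p!\,m_p!}\,
 \big(c_p+|\bmm|_1^{p-1}\big)_{m_p}\,,
\end{align*}
which is \eqref{eq:P}. For \eqref{eq:Ps}, the first factors in \eqref{eq:L}
multiply to $\prod_p(\ell_p-n_p)!/(\ell_p-x_p)!$, and $b^\star_p$ takes the place
of $b_p$.
\end{proof}

\section{Explicit diagonalization}
\label{sec:diag}

\begin{prop}\label{pro:diag}
The operator $A$ has a unique eigenvector $V(\bx)$ equal to $V^\bx$ plus terms of
higher degree. The operator $A^\star$ has a unique eigenvector $V_\bi$ equal to
$V^\bi$ plus terms of lower degree. Their eigenvalues are $\theta_{|\bx|}$ and
$\theta^\star_{|\bi|}$, and
\begin{align}\label{eq:V}
 V(\bx)&=\sum_{\bn=\bx}^{\Bell}
 \frac{(-1)^{|\bn|-|\bx|}\,P_{\bn,\bx}}{(2|\bx|+\omega+1)_{|\bn|-|\bx|}}\,V^\bn\,,&
 V_\bi&=\sum_{\bn=\bz}^{\bi}
 \frac{(-1)^{|\bi|-|\bn|}\,P^\star_{\bi,\bn}}
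      {(|\bi|+|\bn|+\omega^\star)_{|\bi|-|\bn|}}\,V^\bn\,.
\end{align}
These two families are bases of $\cV$, and their dual bases are
\begin{align}\label{eq:W}
 W(\bx)&=\sum_{\bn=\bz}^{\bx}
 \frac{P_{\bx,\bn}}{(|\bx|+|\bn|+\omega)_{|\bx|-|\bn|}}\,V^\bn\,,&
 W_\bi&=\sum_{\bn=\bi}^{\Bell}
 \frac{P^\star_{\bn,\bi}}{(2|\bi|+\omega^\star+1)_{|\bn|-|\bi|}}\,V^\bn\,.
\end{align}
\end{prop}

\begin{proof}
Put $s=|\bx|$. Consider $v_0+v_1+\dots+v_{d-s}$, with $v_0=V^\bx$ and $v_k$ of
degree $s+k$. It is an eigenvector of $A$ exactly when
$(\theta_s-\theta_{s+k})v_k=h\cR v_{k-1}$ for all $k\ge1$, and the eigenvalue is
then $\theta_s$. In the same way, $w_0+\dots+w_s$, with $w_0=V^\bx$ and $w_k$ of
degree $s-k$, is an eigenvector of $A^t$ exactly when
$(\theta_s-\theta_{s-k})w_k=h\cR^tw_{k-1}$. By \eqref{eq:diff}, the solutions are
\begin{align*}
 v_k=\frac{(-\cR)^kV^\bx}{k!\,(2s+\omega+1)_k}\,,\qquad
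 w_k=\frac{(\cR^t)^kV^\bx}{k!\,(2s-k+\omega)_k}\,.
\end{align*}
By Proposition~\ref{pro:powers}, they add up to the stated $V(\bx)$ and $W(\bx)$.

If $|\bx|\neq|\by|$, then $\langle W(\bx),V(\by)\rangle=0$ because the eigenvalues
differ. If $|\bx|=|\by|$, the two vectors overlap only in this degree, so
$\langle W(\bx),V(\by)\rangle=\langle V^\bx,V^\by\rangle=\delta_{\bx,\by}$. The two
families are thus dual bases.

The formulas for $v_k,w_k$ and their duality use only that $\cR$ raises the degree
by one. They therefore apply to $(A^\star)^t$, with $-\cL^t$ and $\omega^\star$ in
place of $\cR$ and $\omega$. In that case the $v_k$ add up to $W_\bi$ and the
$w_k$ add up to $V_\bi$.
\end{proof}

Once \eqref{eq:PP} is inserted, the expressions \eqref{eq:V} are exactly those
that define the two bases in \cite[Section~4]{CGT}.

\section{Change of basis and special functions}
\label{sec:cob}

The coefficients to be computed are defined by
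\begin{align}\label{eq:TU}
 V_\bi=\sum_{\bx=\bz}^{\Bell}T_\bi(\bx)\,V(\bx)\,,\qquad
 V(\bx)=\sum_{\bi=\bz}^{\Bell}U_\bi(\bx)\,V_\bi\,.
\end{align}
For integers $0\le i,x\le\ell$, the Racah-type function of \cite{CGT} is
\begin{align}\label{eq:rac}
 \rac{i,x,\alpha,\beta}{\ell,\gamma,\delta}{Z}
 &=\binom{\ell}{i}(\gamma)_i(\delta)_x\;
 \pFq{4}{3}{-i,\;-x,\;\alpha,\;\beta}{\gamma,\;\delta,\;-\ell}{Z}\nonumber\\
 &=\sum_{k=0}^{\min(i,x)}(-1)^k\binom{x}{k}\binom{\ell-k}{i-k}
 (\alpha)_k(\beta)_k(\gamma+k)_{i-k}(\delta+k)_{x-k}\,Z^k\,.
\end{align}
The second line comes from $(-x)_k/k!=(-1)^k\binom{x}{k}$ and
$\binom{\ell}{i}(-i)_k/(-\ell)_k=\binom{\ell-k}{i-k}$, and it defines $R$ for all
values of $\gamma$ and $\delta$. The power $Z^k$ always stands to the right of its
coefficient.

Let $Z_p=e^{\partial_{i_p}+\partial_{x_p}}$ be the operator that adds $1$ to $i_p$
and to $x_p$ in everything on its right. We write $\mathbf{1}$ for the constant
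function $1$, and an arrow over a product means that $p$ increases from left to
right.

\begin{theo}[\textbf{Change of basis} {\cite[Theorem~5.1]{CGT}}]\label{thm:main}
Assume \eqref{eq:cond}. For all $\bz\le\bi,\bx\le\Bell$,
\begin{align}\label{eq:T}
 T_\bi(\bx)=\frac{(-1)^{|\bi|}}{(|\bi|+\omega^\star)_{|\bi|}(|\bx|+\omega)_{|\bx|}}
 \;\oprod_{p=1}^{N}
 \rac{i_p,\;x_p,\;|\bi|+\omega^\star,\;|\bx|+\omega}
     {\ell_p,\;|\bi|_1^{p-1}+b^\star_p,\;|\bx|_1^{p-1}+b_p}{Z_p}\cdot\mathbf{1}\,.
\end{align}
\end{theo}

\begin{proof}
By Proposition~\ref{pro:diag}, $T_\bi(\bx)=\langle W(\bx),V_\bi\rangle$. We have
$(|\bx|+\omega)_{|\bx|}=(|\bx|+\omega)_{|\bn|}\,(|\bx|+|\bn|+\omega)_{|\bx|-|\bn|}$,
which is nonzero by \eqref{eq:cond}, and likewise for $\bi$ and $\omega^\star$.
Hence $T_\bi(\bx)$ is the prefactor in \eqref{eq:T} times
\begin{align}\label{eq:Tsum}
 \sum_{\bn=\bz}^{\min(\bi,\bx)}(-1)^{|\bn|}\,
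 (|\bi|+\omega^\star)_{|\bn|}\,(|\bx|+\omega)_{|\bn|}\,
 P^\star_{\bi,\bn}\,P_{\bx,\bn}\,.
\end{align}
Expand the ordered product in \eqref{eq:T}, taking the term $k=n_p$ of
\eqref{eq:rac} in the $p$th factor. The shifts on the left of that factor are
$Z_1^{n_1}\cdots Z_{p-1}^{n_{p-1}}$. They fix $i_p$ and $x_p$, and they add
$|\bn|_1^{p-1}$ to each of its parameters $\alpha,\beta,\gamma,\delta$. The $p$th
factor thus contributes
\begin{multline*}
 (-1)^{n_p}\big(|\bi|+\omega^\star+|\bn|_1^{p-1}\big)_{n_p}
 \big(|\bx|+\omega+|\bn|_1^{p-1}\big)_{n_p}\\
 \times\binom{\ell_p-n_p}{i_p-n_p}\big(|\bi|_1^{p-1}+|\bn|_1^p+b^\star_p\big)_{i_p-n_p}
 \binom{x_p}{n_p}\big(|\bx|_1^{p-1}+|\bn|_1^p+b_p\big)_{x_p-n_p}\,.
\end{multline*}
Multiply over $p$. By \eqref{eq:concat}, the first line gives
$(-1)^{|\bn|}(|\bi|+\omega^\star)_{|\bn|}(|\bx|+\omega)_{|\bn|}$. By \eqref{eq:PP},
the second line gives $P^\star_{\bi,\bn}P_{\bx,\bn}$. This is the summand of
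\eqref{eq:Tsum}.
\end{proof}

This completes the proof of the main theorem. Its two companions in \cite{CGT}
follow from the other pair of vectors in Proposition~\ref{pro:diag}. Put
\begin{align}
 g_p=2|\bx|+|\Bell-\bx|_1^{p-1}+\omega+1\,,\qquad
 g^\star_p=2|\bi|+|\Bell-\bi|_1^{p-1}+\omega^\star+1\,.
\end{align}
These are functions of $\bx$ and $\bi$, so the shifts act on them.

\begin{theo}[\textbf{Inverse and biorthogonality} {\cite[Theorems~5.2 and~5.3]{CGT}}]
\label{thm:inverse}
Assume \eqref{eq:cond}. For all $\bz\le\bi,\bx\le\Bell$,
\begin{multline}\label{eq:U}
 U_\bi(\bx)=\oprod_{p=1}^{N}\Bigg[
 \frac{(-1)^{i_p+\ell_p}}{(g_p)_{\ell_p-x_p}(g^\star_p)_{\ell_p-i_p}}\\
 \times\rac{\ell_p-x_p,\;\ell_p-i_p,\;1-g_p-\ell_p+x_p,\;1-g^\star_p-\ell_p+i_p}
 {\ell_p,\;1-|\Bell|_1^p-|\bx|_1^{p-1}-b_p,\;1-|\Bell|_1^p-|\bi|_1^{p-1}-b^\star_p}
 {Z_p^{-1}}\Bigg]\cdot\mathbf{1}\,.
\end{multline}
Moreover, $\sum_{\bx=\bz}^{\Bell}T_\bi(\bx)\,U_\bj(\bx)=\delta_{\bi,\bj}$.
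\end{theo}

\begin{proof}
The last relation says that the two changes of basis \eqref{eq:TU} are mutually
inverse. By Proposition~\ref{pro:diag},
\begin{align}\label{eq:Usum}
 U_\bi(\bx)=\langle W_\bi,V(\bx)\rangle=\sum_{\bn=\max(\bi,\bx)}^{\Bell}
 \frac{(-1)^{|\bn|-|\bx|}\,P_{\bn,\bx}\,P^\star_{\bn,\bi}}
 {(2|\bx|+\omega+1)_{|\bn|-|\bx|}\,(2|\bi|+\omega^\star+1)_{|\bn|-|\bi|}}\,.
\end{align}
Expand \eqref{eq:U}, taking the term $k=\ell_p-n_p$ of \eqref{eq:rac} in the $p$th
factor. The binomial coefficients are $\binom{\ell_p-i_p}{n_p-i_p}\binom{n_p}{x_p}$.
The shifts on the left subtract $|\Bell-\bn|_1^{p-1}$ from $|\bx|$ and from
$|\bx|_1^{p-1}$. After these shifts, $g_p$ becomes
$g=2|\bx|+\omega+1+|\bn-\bx|_1^{p-1}$, and
\begin{align*}
 \alpha=1-g-\ell_p+x_p\,,\qquad \gamma+k=1-|\bn|_1^p-|\bx|_1^{p-1}-b_p\,.
\end{align*}
The factors of $(g)_{\ell_p-x_p}$ have the form $\omega+j$ with $1\le j\le 2d-1$,
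so they are nonzero. The reflection rule \eqref{eq:reflect}, used twice, gives
\begin{align*}
 \frac{(\alpha)_k\,(\gamma+k)_{n_p-x_p}}{(g)_{\ell_p-x_p}}
 =(-1)^{\ell_p-x_p}\,
 \frac{\big(|\bn|_1^{p-1}+|\bx|_1^p+b_p\big)_{n_p-x_p}}{(g)_{n_p-x_p}}\,.
\end{align*}
The same identity holds for $\beta$ and $\delta$, with $\bi,b_p^\star,\omega^\star$
in place of $\bx,b_p,\omega$. The total sign of the $p$th factor is
$(-1)^{i_p+\ell_p}(-1)^{k}(-1)^{\ell_p-x_p}(-1)^{\ell_p-i_p}=(-1)^{n_p-x_p}$.
Multiplying over $p$ and using \eqref{eq:PP} and \eqref{eq:concat}, we obtain the
summand of \eqref{eq:Usum}.
\end{proof}

\begin{rema}
In the arXiv text of \cite{CGT}, the statement of Theorem~5.2 has $Z_p$ where
\eqref{eq:U} has $Z_p^{-1}$. This is a misprint, since the last display of the
proof given there has $Z_p^{-1}$. The sign matters. For $\Bell=(1,1)$, $\bx=(0,0)$
and $\bi=(0,1)$, the only term affected by a shift is $-b_2/(\omega+1)$, and with
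$Z_p$ it would become $-(b_2+2)/(\omega+3)$.
\end{rema}

\section{Outlooks}
\label{sec:outlooks}

The values of $b_p$ and $b_p^\star$ played no role above.
Theorems~\ref{thm:main} and~\ref{thm:inverse} therefore hold for the operators
\eqref{eq:RL}--\eqref{eq:A} with these $2N$ numbers chosen freely, whether or not
$A$ and $A^\star$ form a tridiagonal pair. One may ask which recurrence relations
this larger biorthogonal family satisfies.

The independence of the ranks also evaluates the mean of
$\prod_j(y_j+z_jq^{r_j})$. This suggests looking for a version of
Lemma~\ref{lem:words} adapted to tridiagonal pairs of type I, and comparing the
outcome with \cite{BVZ,BC}. We have not carried this out.

\appendix
\section{Notations}
\label{sec:notations}

\paragraph{$N$-tuples.}
We keep the conventions of \cite{CGT}. For $\bn=(n_1,\dots,n_N)$, we write
$|\bn|_j^k=n_j+\dots+n_k$, an empty sum being zero, and $|\bn|=|\bn|_1^N$. The
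tuple $\be_p$ has a $1$ in place $p$ and zeros elsewhere. Sums, differences,
inequalities, minima and maxima of tuples are taken componentwise, and
$\sum_{\bn=\bx}^{\by}$ runs over the integer tuples with $\bx\le\bn\le\by$.

\paragraph{Hypergeometric functions.}
The Pochhammer symbol is $(y)_k=y(y+1)\cdots(y+k-1)$, with $(y)_0=1$. Grouping its
factors, or reversing their order, gives
\begin{align}
 (y)_{|\bn|}&=\prod_{p=1}^N\big(y+|\bn|_1^{p-1}\big)_{n_p}\,,\label{eq:concat}\\
 (y)_k&=(-1)^k(1-y-k)_k\,.\label{eq:reflect}
\end{align}
The terminating series in \eqref{eq:rac} is
\begin{align}
 \pFq{4}{3}{-i,\;-x,\;\alpha,\;\beta}{\gamma,\;\delta,\;-\ell}{Z}
 =\sum_{k=0}^{\min(i,x)}
 \frac{(-i)_k(-x)_k(\alpha)_k(\beta)_k}{k!\,(\gamma)_k(\delta)_k(-\ell)_k}\,Z^k\,.
\end{align}

\end{document}
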